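# Exact Chern numbers and a sum rule for the topological gaps of spatially modulated sub-wavelength barrier lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gap structure of a Dirac-δ lattice with cosine-modulated barrier heights, for all modulation frequencies, all bands and all barrier strengths. Every allowed pair of Chern numbers belongs to exactly one open gap. We then show that the gaps with odd Chern number obey an exact sum rule. For incommensurate modulation, let $W_n$ be their total width in the $n$-th band plus the measure of the localized part of that band. Then $\sum_n(2\alpha h_0-W_n)=\alpha h_0^2/2$, where $h_0$ is the mean height and $\alpha$ the modulation depth, whatever the frequency. A corresponding rule holds at every rational frequency. For the Harper-Hofstadter model with coupling $\lambda$, the same argument shows that the odd gaps have total width $4\min(1,\lambda)$ at every irrational flux. The phases of odd Hall conductance in Hofstadter's butterfly therefore have area exactly 4.

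## I. Introduction

An array of point scatterers is one of the few continuum problems whose band structure can be written down exactly [1]. Such arrays can now be made for ultracold atoms, where dark states produce barriers much narrower than an optical wavelength [2,3]. With spatially modulated heights, the array becomes a Thouless pump [4]. A slow parameter cycle then moves an integer charge, equal to the Chern number of the gap containing the Fermi energy [5]. The width of that gap sets how slow the cycle must be.

Žlabys *et al.* [6] studied the cosine-modulated array numerically at frequencies $p/q$ with $q\le30$. They observed $q$ sub-bands per band, and in the lowest band they matched the Chern numbers of two pumps to the Diophantine equation of the Hofstadter model. Their explanation maps the problem to a Harper equation with energy-dependent coefficients and assumes that no gap closes. This mapping goes back to Bellissard *et al.* [7] (see also Ref. [8]), and a similar one gives Cantor spectra on chain graphs [9].

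Much more is known about the Harper equation with constant coefficients. Its allowed gaps are open [10–13], and at irrational flux its spectrum has measure $4|1-\lambda|$ [14,15]. Reflection symmetry has long been used to compute such bandwidths [16,17]. Recently Gorodetski and Kleptsyn [18] expressed all moments of the Lebesgue measure on the spectrum through four reflection traces, and noted that Aubry duality relates these traces. These formulas measure the spectrum. We know of none that resolves the gap widths by Chern number.

In this work we first remove the assumption of Ref. [6] by transferring the gap-opening theorems to the continuum. Our main result is an exact formula that links the parity of the Chern number to the gap widths. It gives a sum rule for the barrier lattice and another for the Hofstadter model, both of which appear to be new. The derivation combines Aubry duality with the xi function of Gesztesy and Simon [19] and with Kotani's theory [20].

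## II. Model

We use the dimensionless Hamiltonian of Ref. [6],

$$H=-\frac{d^2}{dx^2}+\sum_{j\in\mathbb Z}h_0\left[1+\alpha\cos(2\pi\beta x_j-\gamma)\right]\delta(x-x_j),\qquad x_j=j+\Delta, \tag{1}$$

with $h_0>0$, $0<\alpha\le1$ and $0<\beta<1$. Fractions $\beta=p/q$ are in lowest terms. For every $\beta$, $H$ has period $1$ in $\Delta$ and period $2\pi$ in $\gamma$.

We write $H_\gamma$ for the case $\Delta=0$. All other cases are translates of these. The projected spectrum is $\Sigma=\bigcup_\gamma\sigma(H_\gamma)$, and a *gap* is a bounded component of its complement. The integrated density of states per unit length, averaged over $\gamma$, is $N(E)$. The $n$-th band is the part of $\Sigma$ in $I_n=((n-1)^2\pi^2,n^2\pi^2]$.

Put $E=k^2$ and $(T\psi)_j=\psi_{j+1}+\psi_{j-1}$. Solving the free equation between the barriers shows that the values $\psi_j=\psi(j)$ obey $\mathcal A_\gamma\psi=0$, where [6,7]

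$$\mathcal A_\gamma=z+2\lambda\cos(2\pi\beta j-\gamma)-T,\qquad z=2\cos k+\frac{h_0\sin k}{k},\qquad \lambda=\frac{\alpha h_0\sin k}{2k}. \tag{2}$$

For $\sin k\neq0$, $E$ lies in $\sigma(H_\gamma)$ exactly when $\mathcal A_\gamma$ is not invertible. The energies $n^2\pi^2$ always lie in $\Sigma$. The Green's function at the origin is

$$G_\gamma(E)=(H_\gamma-E)^{-1}(0,0)=\frac{\sin k}{k}\,g_\gamma,\qquad g_\gamma=\mathcal A_\gamma^{-1}(0,0). \tag{3}$$

For $\gamma=0$ and $\gamma=\pi$ the lattice is symmetric about the origin. The barrier there has height $h_+=h_0(1+\alpha)$ or $h_-=h_0(1-\alpha)$, respectively.

We use three known facts about the Harper operator $A_\lambda=T+2\lambda\cos(2\pi\beta j-\gamma)$ with $\lambda>0$. Its phase-averaged integrated density of states is $\mathcal N_\lambda$.

- **(H1)** For $\beta=p/q$, the projected spectrum has an open gap at $\mathcal N_\lambda=r/q$ exactly when $0<r<q$ and $r\ne q/2$ [10,11]. Its Chern number $t$ obeys $2|t|<q$ [5]. Up to sign, $t$ counts the half-turns of $(\psi_0,\psi_1)$ for the decaying solution during a $\gamma$ cycle [22].
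- **(H2)** For irrational $\beta$, there is an open gap at $\mathcal N_\lambda=t\beta \bmod 1$ for every integer $t\ne0$. This is proved in Ref. [12] for $\lambda\ne1$ and in the preprint [13] for $\lambda=1$.
- **(H3)** For irrational $\beta$, the Lyapunov exponent on the spectrum is $\max(0,\ln\lambda)$ [23].

## III. Results

### A. Band structure

Fill all states below a gap, and let $s=C^{(\Delta)}$ and $t=C^{(\gamma)}$ be the charges pumped to the right in one $\Delta$ cycle and one $\gamma$ cycle. For rational $\beta$ these are the Berry-curvature integrals of Ref. [6]. For irrational $\beta$ they are the Chern numbers of Ref. [21]. In every gap,

$$N(E)=s+t\beta. \tag{4}$$

We show in Appendix A that, for all $h_0$ and $\alpha$, *the map from gaps to pairs $(s,t)$ is a bijection onto*

$$\begin{cases}\{(s,t)\in\mathbb Z^2:\ s+t\beta>0\}, & \beta\text{ irrational},\\[2pt] \{(s,t)\in\mathbb Z^2:\ s+t\beta>0,\ 2|t|<q\}, & \beta=p/q.\end{cases} \tag{5}$$

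At $\beta=p/q$ every band therefore has $q-1$ internal gaps for odd $q$ and $q-2$ for even $q$. Their Chern numbers follow the Hofstadter rule in all bands. This proves the picture found numerically in Ref. [6] and extends it to incommensurate modulation.

The case $\lambda=1$ of (H2) is needed only if $\alpha h_0>2$, and then only in finitely many bands. The results below do not use (H2).

### B. Topological properties

We call a gap *odd* if $t$ is odd, and denote the union of the odd gaps by $\mathcal O$. Let $Z_\gamma$ be the set of energies at which the Lyapunov exponent of $H_\gamma$ vanishes. For rational $\beta$ it is $\sigma(H_\gamma)$. For irrational $\beta$, (H3) gives $Z_\gamma=\{E\in\Sigma:|\lambda(E)|\le1\}$. Define the weight

$$\Theta=\mathbf 1_{\mathcal O}+\mathbf 1_\Sigma-\tfrac12\left(\mathbf 1_{Z_0}+\mathbf 1_{Z_\pi}\right). \tag{6}$$

For irrational $\beta$, $\Theta$ equals one on the odd gaps and on the localized spectrum, by which we mean the part of $\Sigma$ with positive Lyapunov exponent. It vanishes elsewhere. For rational $\beta$, the part of $\Sigma$ outside both $\sigma(H_0)$ and $\sigma(H_\pi)$ takes the place of the localized spectrum. Energies in just one of these two spectra count one half.

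Our main result is that, *for all $h_0$, $\alpha$, $\beta$ and all complex $E\notin[0,\infty)$,*

$$\frac{G_\pi(E)}{G_0(E)}=\exp\int_0^\infty\frac{\Theta(E')}{E'-E}\,dE'. \tag{7}$$

Two local Green's functions thus determine which gaps are odd, and they fix all Stieltjes moments of $\Theta$.

The derivation has three steps. First, reflection symmetry shows that the ratio in Eq. (7) has the sign $(-1)^t$ in a gap, much as inversion eigenvalues give the parity of a Chern number [24]. This fixes its phase only up to a sign, so different odd gaps could cancel in the integral. Second, Aubry duality writes the ratio as a product of two functions with nonnegative phase, which rules out any cancellation (Appendix B). Third, the phase on the spectrum is found from whichever of the lattice and its dual conducts at that energy (Appendix C).

### C. Sum rule for the gap widths

Let $W_n=\int_{I_n}\Theta\,dE$. For irrational $\beta$ this is the total width of the odd gaps in band $n$ plus the measure of its localized part. The localized part is empty in every band if $\alpha h_0\le2$. In general it is empty for $n\ge1+\alpha h_0/2\pi$.

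In Appendix D we deduce from Eq. (7) that, *for every $\beta\in(0,1)$, every $h_0>0$ and every $\alpha\in(0,1]$,*

$$\sum_{n=1}^\infty\left(2\alpha h_0-W_n\right)=\frac{\alpha h_0^2}{2}. \tag{8}$$

The value $2\alpha h_0$ is what first-order perturbation theory assigns to the two gaps with $t=\pm1$ in each band. Equation (8) says that all higher orders, summed over all bands and all odd Chern numbers, reduce to a single term that does not depend on $\beta$. In particular $W_n\to2\alpha h_0$, so the odd gaps keep a finite total width at arbitrarily high energy.

For high barriers there is also a closed form for each band. At fixed $n$, $\beta$ and $\alpha<1$,

$$\lim_{h_0\to\infty}h_0W_n=\frac{8\pi^2n^2\alpha}{1-\alpha^2}. \tag{9}$$

The case $\beta=1/2$ provides a check. There $W_n=E_n(h_+)-E_n(h_-)$, where $E_n(h)=k_n^2$ and $k_n$ is the $n$-th positive root of $2k\cot k=-h$. These are the eigenvalues of a Robin-Dirichlet problem on $[0,1]$. Its classical regularized trace, of Gelfand-Levitan type [25], is $\sum_n[E_n(h)-(n-\frac12)^2\pi^2-h]=-h^2/8$. This reproduces Eq. (8). The expansion $E_n(h)\simeq n^2\pi^2(1-4/h)$ reproduces Eq. (9).

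### D. Consequences for the Harper-Hofstadter model

Appendices B and C also apply when $\lambda>0$ is held fixed and $\varepsilon=-z$ is the energy. Then $\mathcal A_\gamma$ is gauge equivalent to $A_\lambda-\varepsilon$, and Eq. (7) holds for $g_\pi/g_0$ with the integral taken over the real line. Since $g_\pi/g_0=1-4\lambda/\varepsilon+O(\varepsilon^{-2})$, we obtain at every flux

$$\int\Theta\,d\varepsilon=4\lambda. \tag{10}$$

For irrational $\beta$ and $\lambda\le1$ there is no localized spectrum, so the integral is the total width of the odd gaps. For $\lambda>1$, the duality $\mathcal N_\lambda(\varepsilon)=\mathcal N_{1/\lambda}(\varepsilon/\lambda)$ [14] rescales each gap by $\lambda$ and keeps its label. Hence, *for every irrational flux and every $\lambda>0$,*

$$\sum_{t\ \mathrm{odd}}\left|\text{gap of }A_\lambda\text{ with Chern number }t\right|=4\min(1,\lambda). \tag{11}$$

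Integrating over $0<\beta<1$ at $\lambda=1$ shows that the phases of odd Hall conductance in the colored butterfly [26] have total area 4.

There are two independent checks. For $\lambda>1$, subtracting Eq. (11) from Eq. (10) gives the known measure $4\lambda-4$ of the spectrum [15]. At $\beta=1/3$ and $\lambda=1$, the two odd gaps each have width $3-\sqrt3$, and $\Theta=1/2$ on bands of total width $4(\sqrt3-1)$. These contributions add up to 4.

## IV. Summary and outlook

We have classified the gaps of the cosine-modulated barrier lattice by their two Chern numbers, for all parameter values. We have also shown that the parity of $C^{(\gamma)}$ controls the total gap width, through the identity (7) and the sum rules (8) and (11). The classification is a transfer of known theorems on the Harper operator. The sum rules contain additional information even for that operator.

Our results concern ideal δ barriers and noninteracting particles, and they give total widths rather than individual ones. The cosine profile is essential to the duality step. For other symmetric profiles the odd gaps may enter with either sign. It would be interesting to know which profiles avoid this cancellation, and how the sum rule changes for the finite-width barriers of a dark-state lattice.

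## Appendix A: Opening and labeling of the gaps

Fix $E$ in a gap and let $\psi^+$ be the real solution that decays at $+\infty$. The charge pumped in a cycle equals the signed number of nodes of $\psi^+$ that pass a fixed point [4,21]. These references treat bounded potentials. Replacing each δ by a narrow bump changes the resolvent and the transfer matrices arbitrarily little, uniformly in $\Delta$ and $\gamma$. Both integers are therefore unchanged, and the equality holds for Eq. (1).

Nodes are simple, so they are neither created nor destroyed. The count along a path in $(\Delta,\gamma)$ is thus invariant under deformations with fixed ends. Translation by $a$ is the path from $(\Delta,\gamma)$ to $(\Delta+a,\gamma+2\pi\beta a)$. By oscillation theory it carries $Na+o(a)$ nodes past the origin. It can also be deformed into $\lfloor a\rfloor$ cycles of $\Delta$, $\lfloor\beta a\rfloor$ cycles of $\gamma$ and a bounded remainder. This gives Eq. (4).

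During a $\gamma$ cycle, the vector $(\psi^+(0),\psi^{+\prime}(0+))$ makes $|t|$ net half-turns. It is related to $(\psi_0^+,\psi_1^+)$ by a fixed invertible matrix. For $\beta=p/q$, (H1) therefore gives $2|t|<q$, with $t=0$ above and below the Harper spectrum. Hence every gap has a pair in the set (5). Within that set $N$ determines the pair. Distinct gaps have distinct $N$, because $\Sigma$ is the support of $dN$.

It remains to find a gap for each pair. Let $k=(n-1)\pi+\tau$ with $0<\tau<\pi$. Every function in the form domain is uniquely the sum of one that vanishes at the integers and one that solves $-f''=Ef$ between them. The two parts are orthogonal for the quadratic form of $H_\gamma-E$.

On the first part this form has $n-1$ negative directions per cell. On the second it is $(k/\sin k)\mathcal A_\gamma$. Up to the gauge factor $(-1)^j$, the latter equals $(k/\sin\tau)(A_{|\lambda|}-\varepsilon)$. Counting negative directions in a long box gives

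$$N(E)=n-1+\mathcal N_{|\lambda|}(\varepsilon),\qquad \varepsilon=-2\cos\tau-\frac{h_0\sin\tau}{k}. \tag{A1}$$

For $t\ne0$ write $s+t\beta=n-1+\nu$ with $0<\nu<1$. Let $[\varepsilon_-(\lambda),\varepsilon_+(\lambda)]$ be the set on which $\mathcal N_\lambda=\nu$. Its ends are continuous in $\lambda\geq0$, since $\|A_\lambda-A_{\lambda'}\|\le2|\lambda-\lambda'|$. By (H1) and (H2) they are distinct for $\lambda>0$. Consider the continuous function

$$F(\tau)=\varepsilon-\tfrac12\left[\varepsilon_-(|\lambda|)+\varepsilon_+(|\lambda|)\right].$$

As $\tau\to\pi$ we have $\varepsilon\to2$ and $\lambda\to0$, while $\varepsilon_\pm(0)=-2\cos\pi\nu$. So $F>0$ there. As $\tau\to0$, the limit of $\varepsilon$ is at most $-2-2|\lambda|$, so $F<0$. At a zero of $F$, the energy $E$ lies in a gap with $N=n-1+\nu$.

For $t=0$ we write the same quadratic form, up to the gauge factor, as

$$\frac{k}{\sin\tau}\sum_j|f_{j+1}-f_j|^2+\sum_j\left(h_j-2k\tan\frac\tau2\right)|f_j|^2, \tag{A2}$$

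where $h_j\ge0$ are the barrier heights. Since $h_j+h_{j+1}\ge2h_0(1-|\cos\pi\beta|)>0$, there is a $c>0$ with $\sum|f_{j+1}-f_j|^2+\sum h_j|f_j|^2\ge c\|f\|^2$ for all $\gamma$. As $k/\sin\tau\ge1$, the form (A2) is strictly positive for small $\tau$. For $n\ge2$ this gives a gap with $N=n-1$ just above $(n-1)^2\pi^2$, and completes the proof of Eq. (5).

## Appendix B: Relation to the dual Harper equation

The Aubry dual of $\mathcal A_\gamma$ is $\lambda\mathcal B_\vartheta$, where

$$\mathcal B_\vartheta=T+u_j,\qquad u_j=\frac{z-2\cos\theta_j}{\lambda},\qquad \theta_j=2\pi\beta\left(j-\tfrac12\right)+\vartheta .$$

The partial fractions of $k\cot k$ and $k/\sin k$ give

$$u_j=\frac2\alpha+\frac{4}{\alpha h_0}\left[1-\cos\theta_j+2\sum_{l\ge1}\frac{\left(1-(-1)^l\cos\theta_j\right)E}{E-l^2\pi^2}\right]. \tag{B1}$$

Hence $\operatorname{Im}u_j<0$ for $\operatorname{Im}E>0$, and $du_j/dE<0$ on the real axis away from the poles. Both bounds are uniform in $\theta_j$. For $E<0$ we have $z>2+2\lambda$, so $\mathcal B_\vartheta$ is positive.

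Let $\phi^\pm$ be the solutions of $\mathcal B_\vartheta\phi=0$ that decay at $\pm\infty$, and put $w=\phi_0^-\phi_1^+-\phi_1^-\phi_0^+$. Then $\mathcal B_\vartheta^{-1}(j,l)=\phi_j^-\phi_l^+/w$ for $j\le l$. With $d=\delta_0-\delta_1$, define

$$b_\vartheta=1+\langle d,\mathcal B_\vartheta^{-1}d\rangle=\frac{(\phi_0^--\phi_1^-)(\phi_0^+-\phi_1^+)}{w}. \tag{B2}$$

Like $G_\gamma$, this is a Herglotz function of $E$, meaning that it maps the upper half-plane into itself. Both are positive for $E<0$. We claim that

$$G_\pi/G_0=b_0\,b_\pi. \tag{B3}$$

To prove this, treat $\lambda>0$ and $z>2+2\lambda$ as independent variables. For $\gamma\in\{0,\pi\}$ the decaying solutions satisfy $\psi^-_j=\psi^+_{-j}$. Therefore $\mathcal A_\gamma^{-1}(0,j)^2=g_\gamma\,\mathcal A_\gamma^{-1}(j,-j)$. Since $\partial_zg_\gamma=-\sum_j\mathcal A_\gamma^{-1}(0,j)^2$, we find

$$\partial_z\ln g_\gamma=-\sum_j\mathcal A_\gamma^{-1}(j,-j). \tag{B4}$$

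For $\vartheta\in\{0,\pi\}$ we can take $\phi_j^-=\phi^+_{1-j}$. Then $b_\vartheta=-(\phi_0^+-\phi_1^+)^2/w$, and $(\mathcal B_\vartheta^{-1}d)_j^2=-b_\vartheta\,\mathcal B_\vartheta^{-1}(j,1-j)$. Since $\partial_zb_\vartheta=-\lambda^{-1}\sum_j(\mathcal B_\vartheta^{-1}d)_j^2$, we find

$$\partial_z\ln b_\vartheta=\sum_j(\lambda\mathcal B_\vartheta)^{-1}(j,1-j). \tag{B5}$$

Both $\mathcal A_\gamma$ and $\lambda\mathcal B_\vartheta$ have the form $z+\lambda(V+V^\dagger)-(U+U^\dagger)$ with $UV=e^{2\pi i\beta}VU$. In the first case $(U\psi)_j=\psi_{j+1}$ and $V=e^{i(2\pi\beta j-\gamma)}$. In the second, $U=e^{i\theta_j}$ and $(V\phi)_j=\phi_{j-1}$. Expanding in $1/z$ writes both inverses as the same absolutely convergent sum of monomials $V^cU^a$. In the two representations, respectively,

$$\sum_j(V^cU^a)(j,-j)=\mathbf 1_{a\text{ even}}\,e^{-i\pi\beta ac-ic\gamma},\qquad \sum_j(V^cU^a)(j,1-j)=\mathbf 1_{c\text{ odd}}\,e^{-i\pi\beta ac+ia\vartheta}.$$

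Take the first expression at $\gamma=0$ minus its value at $\gamma=\pi$. This equals the second expression summed over $\vartheta=0,\pi$. (This is the duality between reflection traces noted in Ref. [18].) By Eqs. (B4) and (B5), $g_\pi/g_0$ and $b_0b_\pi$ have the same logarithmic derivative in $z$. Both tend to 1 as $z\to\infty$, so they are equal. This proves Eq. (B3) for $E<0$, and for all $E\notin[0,\infty)$ by analytic continuation.

Now define the xi functions $\xi_\gamma=\pi^{-1}\arg G_\gamma(E+i0)$ and $\tilde\xi_\vartheta=\pi^{-1}\arg b_\vartheta(E+i0)$. They exist almost everywhere and lie in $[0,1]$. All the arguments vanish for $E<0$, so Eq. (B3) gives

$$X\equiv\xi_\pi-\xi_0=\tilde\xi_0+\tilde\xi_\pi . \tag{B6}$$

The first form shows that $X\le1$, and the second that $X\ge0$.

The function $\ln(G_\pi/G_0)$ has imaginary part between $0$ and $\pi$ in the upper half-plane, and it tends to zero as $E\to-\infty$. Its Herglotz representation is therefore $\int X(E')\,dE'/(E'-E)$. To prove Eq. (7), it remains to show that $X=\Theta$ almost everywhere.

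## Appendix C: Phase of the Green's function ratio

### 1. Energies in a gap

Normalize the decaying solution by $\left(\psi_0^+,\tfrac12(\psi_1^+-\psi_{-1}^+)\right)=(\sin\varphi(\gamma),\cos\varphi(\gamma))$, with $\varphi$ continuous. This vector differs from $(\psi_0^+,\psi_1^+)$ by a shear that is periodic in $\gamma$. Hence $|\varphi(\pi)-\varphi(-\pi)|=\pi|t|$.

Reflection maps $\mathcal A_\gamma$ to $\mathcal A_{-\gamma}$, so the corresponding vector for $\psi^-$ is $(\sin\varphi(-\gamma),-\cos\varphi(-\gamma))$. It follows that

$$g_\gamma=-\frac{\sin\varphi(\gamma)\,\sin\varphi(-\gamma)}{\sin[\varphi(\gamma)+\varphi(-\gamma)]}. \tag{C1}$$

The denominator is a Wronskian. It never vanishes in a gap, so its sign does not depend on $\gamma$. The numerator is $\sin^2\varphi(0)$ at $\gamma=0$ and $(-1)^t\sin^2\varphi(\pi)$ at $\gamma=\pi$. Neither value is zero, since the denominator would then vanish too.

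Thus $G_\pi/G_0$ has the sign $(-1)^t$. Since $0\le X\le1$, we have $X=1$ in odd gaps and $X=0$ in all other gaps. Below $\Sigma$ both Green's functions are positive, so $X=0$ there as well.

### 2. Spectrum at rational frequency

Inside a band of a periodic chain, the two solutions are complex-conjugate Bloch waves. Then $G_\gamma$, or $b_\vartheta$ for the dual chain, is purely imaginary, and its xi function is $1/2$. Outside the bands the xi function is $0$ or $1$.

This gives $X=0$ on $Z_0\cap Z_\pi$. If $E$ lies in exactly one of the two sets, then $X=\pm1/2$, and positivity selects $X=1/2$.

Suppose that $E\in\Sigma$ lies in neither set, so that $X\in\{0,1\}$. By Chambers' formula [27], the Bloch matrix of $\mathcal A_\gamma$ at quasi-momentum $\theta$ has determinant

$$P(z,\lambda)-2\cos q\theta-2(-\lambda)^q\cos q\gamma,$$

where $P$ is a polynomial. The Bloch matrices of $\lambda\mathcal B_\vartheta$ are equivalent to these, with $\theta=\vartheta-\pi\beta$ and with $\gamma$ as the quasi-momentum.

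Put $\Lambda=2|\lambda|^q$. Then $E\in\Sigma$ means $|P|\le2+\Lambda$, and the dual chain is in a band when $|P-2\cos(q\vartheta-\pi p)|\le\Lambda$.

- For odd $q$, the sets $Z_0$ and $Z_\pi$ are given by $|P\pm\Lambda|\le2$, in some order. Our assumption forces $|P|<\Lambda-2$.
- For even $q$, both sets are given by $|P-\Lambda|\le2$. Our assumption forces $|P+2|\le\Lambda$, and here $\cos(q\vartheta-\pi p)=-1$.

In either case both dual chains $\vartheta=0,\pi$ are in a band. Apart from a discrete set of energies, Eq. (B6) then gives $X=\frac12+\frac12=1$.

### 3. Spectrum at irrational frequency

We show that $\xi_\gamma=1/2$ almost everywhere on $\Sigma\cap\{|\lambda|\le1\}$, and that $\tilde\xi_\vartheta=1/2$ almost everywhere on $\Sigma\cap\{|\lambda|>1\}$, for all phases. Equation (B6) then gives $X=0$ on the first set and $X=1$ on the second, as required. We follow Kotani's argument [20]. We spell it out because our potential is singular and $u_j$ is nonlinear in $E$.

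Let $L$ and $\tilde L$ be the Lyapunov exponents of $\mathcal A$ and $\mathcal B$, and let $\langle\cdot\rangle$ denote the phase average. By (H3) and duality of the spectra, $L=0$ on the first set and $\tilde L=0$ on the second. Both exponents are nonnegative and upper semicontinuous. Their limits from $E+i\eta$, $\eta\downarrow0$, therefore vanish on these sets too.

At $E+i\eta$, the standard formulas for the derivative of a Lyapunov exponent [20,28] read

$$\partial_\eta L=\operatorname{Im}\Big\langle\int_0^1G(x,x)\,dx\Big\rangle,\qquad \partial_\eta\tilde L=-\operatorname{Im}\big\langle u_0'\,\mathcal B^{-1}(0,0)\big\rangle, \tag{C2}$$

where $G(x,y)$ is the resolvent kernel of $H_\gamma$.

We also have $\tilde L=L-\ln|\lambda|$ in the upper half-plane. Indeed, for $|z|>2+2|\lambda|$, the exponents $L$ and $\tilde L+\ln|\lambda|$ are the real parts of the averaged diagonal elements of $\ln\mathcal A$ and $\ln(\lambda\mathcal B)$. These agree term by term in $1/z$, because in both representations only the monomial with $a=c=0$ survives the average. The identity extends to the half-plane since both sides are harmonic.

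The first expression in Eq. (C2) is the imaginary part of a Herglotz function. Hence $\partial_\eta L$, and with it $\partial_\eta\tilde L$, has a finite limit for almost every $E$. On the respective sets, $L/\eta$ and $\tilde L/\eta$ tend to the same limits as these derivatives.

Write either diagonal Green's function as $-1/(m_++m_-)$. Here $m_\pm=\pm\psi^{\pm\prime}(x)/\psi^\pm(x)$ for the barrier lattice, and $m_\pm=-u_0/2-\phi^\pm_{\pm1}/\phi_0^\pm$ for the dual chain. With $\mu_\pm=\operatorname{Im}m_\pm>0$, direct algebra gives

$$Q\equiv\frac1{\mu_+}+\frac1{\mu_-}-4\operatorname{Im}\frac{-1}{m_++m_-}=\left(\frac1{\mu_+}+\frac1{\mu_-}\right)\frac{|m_++\overline{m_-}|^2}{|m_++m_-|^2}. \tag{C3}$$

For the barrier lattice, the current $J=\operatorname{Im}(\overline{\psi^+}\psi^{+\prime})=\mu_+|\psi^+|^2$ is continuous at the barriers and obeys $J'=-\eta|\psi^+|^2$. Averaging the change of $\ln J$ over one cell, and doing the same for $\psi^-$, gives $2L=\eta\langle\int_0^1dx/\mu_\pm\rangle$. Therefore

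$$\Big\langle\int_0^1Q\,dx\Big\rangle=4\left(L/\eta-\partial_\eta L\right)\to0 .$$

For the dual chain put $\zeta=-\operatorname{Im}u_0$. The currents $-\operatorname{Im}(\overline{\phi_j^+}\phi^+_{j+1})$ at $j=-1$ and $j=0$ are positive and equal to $(\mu_+\pm\zeta/2)|\phi_0^+|^2$. The same holds for $\phi^-$ by reflection, so

$$2\tilde L=\Big\langle\ln\frac{\mu_\pm+\zeta/2}{\mu_\pm-\zeta/2}\Big\rangle\ge\Big\langle\frac{\zeta}{\mu_\pm}\Big\rangle .$$

By Eq. (B1), $\omega=-u_0'(E)$ is bounded below by a positive constant. Also $\zeta=\eta\omega[1+O(\eta)]$ and $u_0'(E+i\eta)=-\omega+O(\eta)$. Hence $\langle1/\mu_\pm\rangle=O(1)$, which also bounds $\langle|\mathcal B^{-1}(0,0)|\rangle$. Equation (C2) now gives

$$\langle\omega Q\rangle\le4\left(\tilde L/\eta-\partial_\eta\tilde L\right)+O(\eta)\to0 .$$

The Herglotz functions $m_\pm$ and $m_++m_-$ have finite nonzero boundary values almost everywhere. In both cases, Fatou's lemma and Eq. (C3) therefore give $m_+=-\overline{m_-}$ for almost every energy and phase. The two solutions are then complex conjugates up to a factor. So $G_\gamma$, respectively $b_\vartheta$, is purely imaginary, and its xi function is $1/2$.

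Finally, we extend this to the symmetric phases. For $\operatorname{Im}E>0$, $\arg G_\gamma(E)$ is the Poisson integral of $\pi\xi_\gamma$ and is continuous in $\gamma$. Hence $\int_B\xi_\gamma\,dE$ is continuous in $\gamma$ for every bounded measurable set $B$. The value $1/2$ thus extends from almost every phase to every phase. The same reasoning applies to $\tilde\xi_\vartheta$. This completes the proof of Eq. (7).

In the setting of Sec. III D both chains are ordinary discrete Schrödinger operators, and the computation given for the dual chain covers both.

## Appendix D: Evaluation of the sum rule

Let $S=G_\pi/G_0$ and $\kappa=\operatorname{Im}k>0$. We compare $S$ with its value for a single barrier,

$$S_{\rm iso}=\frac{h_+-2ik}{h_--2ik}=\frac{1+\rho_{\rm iso}}{1-\rho_{\rm iso}},\qquad \rho_{\rm iso}=\frac{\alpha h_0}{h_0-2ik}.$$

We need estimates for large $|k|$ in two regions: the half-plane $\kappa\ge1$, and the lines $\operatorname{Re}k=M\pi$ with integer $M$. Constants $C$ depend only on $h_0$, $\alpha$ and $\beta$.

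Write $z=r+1/r$ with $|r|<1$, and put $v=2\lambda r$. In both regions,

$$|r|\le Ce^{-\kappa},\qquad |v|\le\frac{C(1-|r|^2)}{|k|},\qquad |1-r^2e^{\pm2\pi i\beta}|\ge\frac1C. \tag{D1}$$

For $\kappa\ge1$ these bounds follow from $r=e^{ik}[1+O(1/|k|)]$. On the lines, $(-1)^Mz=2\cosh\kappa+ih_0\sinh\kappa/k$ has real part at least $2\cosh\kappa$. So $|r|\le e^{-\kappa}$ and $|v|\le\alpha h_0(1-e^{-2\kappa})/(2|k|)$. The third bound holds because $r^2$ approaches the segment $[0,1]$ as $M\to\infty$, while $e^{2\pi i\beta}\ne1$.

Set $\psi^+_{j+1}/\psi^+_j=r(1+y_j)$ and $c_j=\cos(2\pi\beta j-\gamma)$. Equation (2) becomes $y_{j-1}=x_j/(1-x_j)$ with $x_j=r^2y_j-vc_j$. For bounded $y$ this is equivalent to

$$y=-v\mathcal Rc+\mathcal R\left[\frac{x^2}{1-x}\right],\qquad (\mathcal Rf)_j=\sum_{l\ge1}r^{2l-2}f_{j+l}. \tag{D2}$$

In the supremum norm $\|\mathcal R\|\le(1-|r|^2)^{-1}$, and the third bound in Eq. (D1) gives $\|\mathcal Rc\|\le C$. By the second bound, Eq. (D2) is a contraction on the ball $\|y\|\le2C|v|$ for large $|k|$. Its fixed point satisfies

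$$\|y+v\mathcal Rc\|\le\frac{C'|v|^2}{1-|r|^2}.$$

It also satisfies $\sup_j|r(1+y_j)|<1$, so it describes the decaying solution.

For $\gamma=0$ and $\gamma=\pi$, symmetry gives $r/g_\gamma=1-r^2+vc_0-2r^2y_0$. Summing the geometric series in $\mathcal Rc$, we obtain

$$S=\frac{1+\rho+O(e^{-2\kappa}|k|^{-2})}{1-\rho+O(e^{-2\kappa}|k|^{-2})},\qquad \rho=\frac{v(1+r^2)}{1-2r^2\cos2\pi\beta+r^4}=\frac{2\lambda z}{z^2-4\cos^2\pi\beta}. \tag{D3}$$

Both $\rho$ and $\rho_{\rm iso}$ are $O(1/|k|)$. For $\kappa\ge1$ we have $2\lambda/z=\alpha h_0/(h_0+2k\cot k)$ and $\cot k=-i+O(e^{-2\kappa})$. Thus $\rho-\rho_{\rm iso}=O(e^{-2\kappa}/|k|)$ in both regions. The function $f=\ln(S/S_{\rm iso})$ therefore satisfies

$$kf=2k(\rho-\rho_{\rm iso})+O(e^{-2\kappa}/|k|)=O(e^{-2\kappa}). \tag{D4}$$

On the imaginary $k$ axis $f$ is real. In the first quadrant $\operatorname{Im}f$ is bounded, and on the positive real axis it equals $\pi\Theta-\arctan(h_+/2k)+\arctan(h_-/2k)$. Apply Cauchy's theorem to $f\,dE=2kf\,dk$ on the half-strip $0<\operatorname{Re}k<K=M\pi$, and take the imaginary part. This gives

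$$\pi\sum_{n=1}^MW_n=\int_0^K2k\left[\arctan\frac{h_+}{2k}-\arctan\frac{h_-}{2k}\right]dk-2\int_0^\infty\operatorname{Re}\,[kf]_{k=K+i\kappa}\,d\kappa. \tag{D5}$$

At fixed $\kappa$ and $M\to\infty$,

$$k\rho\to\frac{i\alpha h_0\sinh\kappa\cosh\kappa}{2(\cosh^2\kappa-\cos^2\pi\beta)},\qquad k\rho_{\rm iso}\to\frac{i\alpha h_0}{2}.$$

Both limits are purely imaginary. By Eq. (D4) and dominated convergence, the last integral in Eq. (D5) tends to zero. The first follows from

$$\int_0^K2k\arctan\frac h{2k}\,dk=hK-\frac{\pi h^2}{8}+O(1/K).$$

Therefore $\sum_{n\le M}W_n=(h_+-h_-)M-(h_+^2-h_-^2)/8+o(1)$, which is Eq. (8).

To derive Eq. (9), put $k=n\pi(1-\chi/h_0)$ and fix a large $R>4/(1-\alpha)$. The form (A2) is positive on the part of $I_n$ with $\chi>4/(1-\alpha)$. For large $h_0$ it is also positive for $-R\le\chi<0$. So $\Theta=0$ in both ranges, and Eq. (7) gives

$$W_n=-\frac1{2\pi i}\oint_{|\chi|=R}\ln S\,dE .$$

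As $h_0\to\infty$, $(-1)^{n-1}(z,2\lambda)\to(\chi-2,\alpha\chi)$ uniformly on this circle. The overall sign does not affect $S$. The limit of $S$ is analytic for $|\chi|\ge R$, where it equals

$$\frac{(1+\alpha)\chi-2+O(1/\chi)}{(1-\alpha)\chi-2+O(1/\chi)}.$$

The coefficient of $1/\chi$ in its logarithm is $4\alpha/(1-\alpha^2)$. Since $h_0\,dE\to-2n^2\pi^2d\chi$, Eq. (9) follows.

## References

[1] R. de L. Kronig and W. G. Penney, Proc. R. Soc. A **130**, 499 (1931).

[2] M. Łącki, M. A. Baranov, H. Pichler, and P. Zoller, Phys. Rev. Lett. **117**, 233001 (2016).

[3] Y. Wang *et al.*, Phys. Rev. Lett. **120**, 083601 (2018).

[4] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[5] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[6] G. Žlabys, W.-B. He, D. Burba, S. S. Nair, T. Busch, and T. Ozawa, arXiv:2512.16187.

[7] J. Bellissard, A. Formoso, R. Lima, and D. Testard, Phys. Rev. B **26**, 3024 (1982).

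[8] J. B. Sokoloff and J. V. José, Phys. Rev. Lett. **49**, 334 (1982).

[9] P. Exner and D. Vašata, arXiv:1611.04559.

[10] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989).

[11] M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).

[12] A. Avila, J. You, and Q. Zhou, arXiv:2306.16254, Theorem 1.1.

[13] D. S. Borgnia and M. Faust, preprint (2026), Theorem 1.5, as quoted in arXiv:2612.17491.

[14] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[15] S. Jitomirskaya and I. Krasovsky, Math. Res. Lett. **9**, 413 (2002); A. Avila and R. Krikorian, Ann. Math. **164**, 911 (2006).

[16] D. J. Thouless, Phys. Rev. B **28**, 4272 (1983).

[17] J. Avron, P. van Mouche, and B. Simon, Commun. Math. Phys. **132**, 103 (1990).

[18] A. Gorodetski and V. Kleptsyn, arXiv:2604.23852.

[19] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).

[20] S. Kotani, in *Stochastic Analysis* (North-Holland, 1984), p. 225; B. Simon, Commun. Math. Phys. **89**, 227 (1983).

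[21] G. Bräunlich, G. M. Graf, and G. Ortelli, arXiv:0902.4638; G. M. Graf and G. Ortelli, arXiv:0709.3033.

[22] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).

[23] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[24] T. L. Hughes, E. Prodan, and B. A. Bernevig, Phys. Rev. B **83**, 245132 (2011).

[25] I. M. Gelfand and B. M. Levitan, Dokl. Akad. Nauk SSSR **88**, 593 (1953).

[26] D. Osadchy and J. E. Avron, J. Math. Phys. **42**, 5665 (2001).

[27] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[28] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
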